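# A monotonicity formula and a short proof of the scattering and blow-up dichotomy for NLS with averaged nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawakami classified the solutions below the ground state of the focusing Schrödinger equation whose nonlinearity is averaged over the flow of a two-dimensional harmonic oscillator. His proof uses concentration compactness. We give a short direct proof of the full theorem. Below the ground state, the interaction Morawetz functional of the mass and momentum densities, smoothed at one fixed scale, is monotone in time. This also gives a spacetime bound that is polynomial in the inverse distance to the threshold. The only estimates we quote are two classical Strichartz inequalities and two classical Gagliardo–Nirenberg inequalities.

## 1. Introduction

### 1.1. The theorem

Write $x=(y,z)\in\mathbb R^2\times\mathbb R$ and $H=-\Delta_y+|y|^2$. Fix $2\le\sigma<4$. We study

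$$
iu_t=-u_{zz}-F(u),\qquad F(f)=\frac2\pi\int_0^{\pi/2}e^{i\theta H}\big(|e^{-i\theta H}f|^{2\sigma}e^{-i\theta H}f\big)\,d\theta. \tag{1.1}
$$

Since $F$ acts only in $y$, we regard (1.1) as a one-dimensional equation for a function $u(t,z)$ with values in $L^2(\mathbb R^2)$.

For functions of $y$, put $\langle f,h\rangle=\int f\bar h\,dy$ and

$$
|f|_s=\|H^{s/2}f\|_{L^2(\mathbb R^2)},\qquad g(f)=\beta\,\frac2\pi\int_0^{\pi/2}\!\!\int_{\mathbb R^2}|e^{-i\theta H}f|^{2\sigma+2}\,dy\,d\theta,\qquad \beta=\frac{\sigma}{2\sigma+2}.
$$

For functions of $(y,z)$, let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and inner product of $L^2(\mathbb R^3)$, and put

$$
A(u)=\|u\|^2+\|H^{1/2}u\|^2,\qquad D(u)=\|u_z\|^2,\qquad G(u)=\int_{\mathbb R} g(u(z))\,dz,\qquad b_s(u)=\operatorname*{ess\,sup}_z|u(z)|_s .
$$

The energy space $B=\{u\in H^1(\mathbb R^3):|y|u\in L^2\}$ has norm $\|u\|_B^2=A(u)+D(u)$. The action, the virial functional and the threshold are

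$$
S=\tfrac12(A+D)-\tfrac1\sigma G,\qquad P=2(D-G),\qquad d=\inf\{S(u):u\in B\setminus\{0\},\ G(u)=\beta\|u\|_B^2\}.
$$

These are the functionals of [1], and the constraint is the Nehari constraint used there. The ground state $Q$ of [1] is a minimizer of this problem, so $S(Q)=d$. We will not need to know that a minimizer exists. Let

$$
\mathcal K^+=\{u\in B:S<d,\ P\ge0\},\qquad \mathcal K^-=\{u\in B:S<d,\ P<0\}.
$$

A *solution* on an interval $I$ is a function $u\in C(I;B)$ with $b_1(u)\in L^4_{\rm loc}(I)$ that satisfies Duhamel's formula. This Strichartz class contains the solutions considered in [1]. Existence and uniqueness in it are proved in Section 2.

**Theorem 1** (Kawakami [1, Theorem 1.4]). *Let $2\le\sigma<4$, and let $u$ be the solution of (1.1) with $u(0)=u_0\in B$ and maximal lifespan $(T_-,T_+)$.*

1. *If $u_0\in\mathcal K^+$, then $u$ is global. If also $\sigma>2$, there are $u^\pm\in B$ such that $\|u(t)-e^{it\partial_z^2}u^\pm\|_B\to0$ as $t\to\pm\infty$.*
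2. *If $u_0\in\mathcal K^-$, then either $T_+<\infty$ and $\|u_z(t)\|\to\infty$ as $t\to T_+$, or $T_+=\infty$ and $\|u_z(t_k)\|\to\infty$ along some sequence $t_k\to\infty$. The same holds for negative times. If also $zu_0\in L^2$, then both $T_+$ and $T_-$ are finite.*

### 1.2. Previous work

The only earlier proof of Theorem 1 that I know is Kawakami's. It follows Kenig–Merle [3] and Ardila–Carles [4] and builds on the local theory of [2]. It uses non-admissible Strichartz estimates, fractional chain rules, a two-parameter family of variational problems, a profile decomposition, long-time perturbation theory, and the construction and exclusion of a critical element.

For related equations, Dodson and Murphy [5] replaced concentration compactness by a scattering criterion and an interaction Morawetz estimate averaged over many scales. Their theorem concerns dimensions at least three. Its adaptations by Luo [6] to waveguides and by Liu, Ma, Song and Zheng [7] to partial harmonic confinement also have at least three dispersive directions. Arora, Dodson and Murphy [8] treat radial data in two dimensions and mention the one-dimensional problem as a further question. Equation (1.1) has only one dispersive direction.

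### 1.3. What is new

The proof below uses none of the machinery listed for [1]. It also needs no averaging over scales and no scattering criterion of the kind used in [5].

The new step is a weighted form of the sharp Gagliardo–Nirenberg inequality (Lemma 6). Its error term can be absorbed, at each fixed time, by a positive term in the interaction Morawetz identity. The result is a bounded monotone quantity (Proposition 7). Scattering then follows as for a defocusing equation, with a bound that the argument of [1] does not provide.

**Theorem 2.** *If $2<\sigma<4$ and $u_0\in\mathcal K^+$, then*

$$
\int_{\mathbb R}\Big(b_0(u)^{12}+b_1(u)^4+\|F(u)\|_B\Big)\,dt\le C_\sigma\Big(1-\frac{S(u_0)}d\Big)^{-9\sigma/(\sigma-2)}.
$$

Several ideas are borrowed. Interaction Morawetz estimates originate in [9], and the one-dimensional identity is due to Planchon–Vega [10] and Colliander–Grillakis–Tzirakis [11]. Applying a sharp inequality after a cutoff and a local Galilean boost comes from Dodson [12] and Dodson–Murphy [5]. Su and Zhao [13] use a slowly varying weight for a related purpose, within a compactness argument for the energy-critical equation. Further credits are given where they apply.

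Implicit constants depend only on $\sigma$ unless stated otherwise.

## 2. Estimates and local theory

Give $\Omega=[0,\pi/2]\times\mathbb R^2$ the measure $\frac2\pi\,d\theta\,dy$, and let $Vf(\theta,y)=e^{-i\theta H}f(y)$. Then

$$
F(f)=V^*\big(|Vf|^{2\sigma}Vf\big),\qquad g(f)=\beta\|Vf\|_{L^{2\sigma+2}(\Omega)}^{2\sigma+2}=\beta\langle F(f),f\rangle .
$$

We quote the Strichartz inequalities

$$
\|e^{it\partial_z^2}v\|_{L^4_tL^\infty_z(\mathbb R\times\mathbb R)}\lesssim\|v\|_{L^2(\mathbb R)},\qquad \|Vf\|_{L^4(\Omega)}\lesssim|f|_0 . \tag{2.1}
$$

See [14]. The second is the $L^4_{t,y}$ estimate for the free equation on $\mathbb R^2$, rewritten by the lens transform [15]. We also quote the Gagliardo–Nirenberg inequalities

$$
\|v\|_{L^\infty(\mathbb R)}^2\le\|v\|_{L^2}\|v'\|_{L^2},\qquad \|v\|_{L^r(\mathbb R^2)}^r\lesssim_r\|v\|_{L^4}^4\|\nabla v\|_{L^2}^{r-4}\quad(4\le r<\infty). \tag{2.2}
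$$

Since $\|\nabla_ye^{-i\theta H}f\|_{L^2}\le|f|_1$, the second inequalities in (2.1) and (2.2) give

$$
\|Vf\|_{L^r(\Omega)}\lesssim_r|f|_0^{4/r}|f|_1^{1-4/r}\qquad(4\le r<\infty). \tag{2.3}
$$

**Lemma 3.** *Put $\Gamma(u)=\big(b_{1/2}(u)\,b_1(u)\big)^\sigma$. For $u,v\in B$,*

$$
G(u)\lesssim\|u\|^{4-\sigma}\,\|u_z\|^\sigma\,\|H^{1/2}u\|^{2\sigma-2}, \tag{2.4}
$$

$$
b_{1/2}(u)\le\|u\|_B, \tag{2.5}
$$

$$
\|F(u)\|_B\lesssim\Gamma(u)\|u\|_B,\qquad \|F(u)-F(v)\|\lesssim\big(\Gamma(u)+\Gamma(v)\big)\|u-v\|. \tag{2.6}
$$

*Proof.* Define functions on $\Omega$ by $p=\|Vu\|_{L^2_z}$ and $q=\|Vu_z\|_{L^2_z}$. Let $r=4(\sigma+2)/(4-\sigma)$. By (2.2) in $z$ and Hölder's inequality,

$$
G(u)\le\int_\Omega p^{\sigma+2}q^\sigma\le\|p\|_{L^r}^{\sigma+2}\|q\|_{L^4}^\sigma .
$$

Minkowski's inequality, (2.3) and Hölder's inequality in $z$ give $\|q\|_{L^4}\lesssim\|u_z\|$ and $\|p\|_{L^r}\lesssim\|u\|^{4/r}\|H^{1/2}u\|^{1-4/r}$. This proves (2.4).

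For (2.5), integrate $\partial_z|u|_{1/2}^2=2\operatorname{Re}\langle H^{1/2}u,u_z\rangle$ for finite Hermite sums, and pass to the limit.

For (2.6), write $f=\sum_{k\ge0}f_k$, where $f_k$ is the spectral projection to $4^k\le H<4^{k+1}$. By (2.3), $\|Vf_k\|_{L^{4\sigma}}\lesssim2^{k(1/4-1/\sigma)}|f|_{3/4}$. This is summable because $\sigma<4$. Hence

$$
\big\||Vf|^{2\sigma}\big\|_{L^2(\Omega)}\lesssim|f|_{3/4}^{2\sigma}\le|f|_{1/2}^\sigma|f|_1^\sigma .
$$

By (2.1), $V:L^2\to L^4$ and $V^*:L^{4/3}\to L^2$ are bounded. Hölder's inequality therefore gives

$$
|F(f)-F(h)|_0\lesssim\big(|f|_{3/4}^{2\sigma}+|h|_{3/4}^{2\sigma}\big)|f-h|_0 .
$$

This proves the second part of (2.6). Applied to difference quotients in $z$, it also gives $\|\partial_zF(u)\|\lesssim\Gamma(u)\|u_z\|$.

Finally, let $Z$ range over the four operators $y_k\pm\partial_{y_k}$. We have $\sum_Z|Zf|_0^2=2|f|_1^2$. Since $[H,Z]=\mp2Z$, each $Z$ commutes with $e^{-i\theta H}$ up to the factor $e^{\mp2i\theta}$. Also, $|Z(|v|^{2\sigma}v)|\lesssim|v|^{2\sigma}\sum_{Z'}|Z'v|$ pointwise. The same Hölder estimate thus gives $|F(f)|_1\lesssim|f|_{3/4}^{2\sigma}|f|_1$, which completes (2.6). ∎

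The mass and momentum densities are the functions of $(t,z)$

$$
\rho=|u|_0^2,\qquad j=\operatorname{Im}\langle u_z,u\rangle .
$$

We abbreviate $g(u(t,z))$ to $g$.

**Lemma 4.** *Each $u_0\in B$ generates a unique maximal solution, and $\|u(t)\|_B\to\infty$ at any finite endpoint of its lifespan. The quantities $A$ and $S$ are conserved. The densities $\rho$, $j$, $|u_z|_0^2$ and $g$ are continuous in $t$ with values in $L^1(\mathbb R)$, and in the sense of distributions*

$$
\rho_t=-2j_z,\qquad j_t=\partial_z\big(\tfrac12\rho_{zz}-2|u_z|_0^2+2g\big). \tag{2.7}
$$

*Proof.* **Existence.** We use Kato's contraction argument (see [14]). Let $\|u\|_{X(I)}=\|u\|_{L^\infty(I;B)}+\|b_1(u)\|_{L^4(I)}$. By (2.1) and Minkowski's inequality, for $t_0\in I$,

$$
\|u\|_{X(I)}\le C\|u(t_0)\|_B+C\|iu_t+u_{zz}\|_{L^1(I;B)}. \tag{2.8}
$$

By (2.5), $\int_I\Gamma(u)\,dt\le|I|^{1-\sigma/4}\|u\|_{X(I)}^{2\sigma}$. The ball $\|u\|_{X(I)}\le2C\|u_0\|_B$ is complete in the $L^\infty(I;L^2)$ metric, by Fatou's lemma. By (2.6) and (2.8), the Duhamel map is a contraction of this ball when $|I|$ is small in terms of $\|u_0\|_B$. The fixed point has $F(u)\in L^1(I;B)$, so it belongs to $C(I;B)$. This gives existence and the blow-up alternative. Uniqueness follows from (2.6) and Gronwall's inequality.

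By (2.4), $V$ is bounded from $B$ to $L^{2\sigma+2}(\Omega\times\mathbb R)$. So $g$, like the other densities, is continuous in $t$ with values in $L^1$. Moreover $F:B\to B^*$ is continuous, so $u\in C^1(I;B^*)$.

**Three chain rules.** Convexity of $|\cdot|^{2\sigma+2}$ gives

$$
g(h)-g(f)\ge\sigma\operatorname{Re}\langle F(f),h-f\rangle\qquad\text{if }|f|_1,|h|_1<\infty .
$$

We use this in three ways. Each time we divide by $\tau$ and let $\tau\to0$ from both sides, which gives an equality.

- Take $h=e^{-i\tau H}f$. As observed in [1], $e^{-i\pi H/2}f(y)=-f(-y)$, and so $g(h)=g(f)$. Since $|F(f)|_1<\infty$, we get $\operatorname{Im}\langle H^{1/2}F(f),H^{1/2}f\rangle=0$.
- Take $f=u(t,z)$ and $h=u(t,z+\tau)$. For almost every $t$ we get $g_z=\sigma\operatorname{Re}\langle F(u),u_z\rangle$ in distributions.
- Take $f=u(t,z)$ and $h=u(t+\tau,z)$, and integrate in $z$. Since $F(u)\in L^1_{\rm loc}B$ and $u\in C^1B^*$, we get $\frac d{dt}G=\sigma\operatorname{Re}(F(u),u_t)$ in distributions.

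**Conservation laws.** Following Ozawa [16], we work directly from Duhamel's formula. Write $F=F(u)$. The function $e^{-it\partial_z^2}u$ is locally absolutely continuous in $B$, with derivative $ie^{-it\partial_z^2}F$. Hence

$$
\tfrac d{dt}\|Yu\|^2=-2\operatorname{Im}(YF,Yu)\qquad\text{for }Y=1,\ H^{1/2},\ \partial_z .
$$

This vanishes for $Y=1$ and $Y=H^{1/2}$, so $A$ is conserved. Also

$$
\tfrac d{dt}G=\sigma\operatorname{Re}(F,iu_{zz}+iF)=-\sigma\operatorname{Im}(F_z,u_z)=\tfrac\sigma2\tfrac d{dt}D,
$$

so $S$ is conserved.

Finally, differentiation using $u_t=iu_{zz}+iF$ gives

$$
\rho_t=-2j_z-2\operatorname{Im}\langle F,u\rangle,\qquad j_t=\partial_z\big(\tfrac12\rho_{zz}-2|u_z|_0^2+\operatorname{Re}\langle F,u\rangle\big)-2\operatorname{Re}\langle F,u_z\rangle .
$$

To justify this, mollify both $u$ and $F$ in $z$ and pass to the limit using $u\in CB$ and $F\in L^1_{\rm loc}B$. Substituting $\langle F,u\rangle=(2+2/\sigma)g$ and $\operatorname{Re}\langle F,u_z\rangle=g_z/\sigma$ gives (2.7). ∎

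## 3. The threshold

Put

$$
L=S-\frac{P}{2\sigma}=\frac12A+\frac{\sigma-2}{2\sigma}D .
$$

The only variational fact we need is a sharp Gagliardo–Nirenberg inequality, in the spirit of Weinstein [17].

**Lemma 5.** *We have $d>0$, and for every $u\in B$,*

$$
G(u)\le\Big(\frac{L(u)}d\Big)^\sigma D(u). \tag{3.1}
$$

*Proof.* On the constraint set defining $d$ we have $S=\beta\|u\|_B^2=G\lesssim\|u\|_B^{2\sigma+2}$, by (2.4). Thus $d>0$.

Let $u\ne0$. The multiple $cu$ with $c^{2\sigma}=\beta\|u\|_B^2/G(u)$ satisfies the constraint. So $d\le\beta c^2\|u\|_B^2$, that is,

$$
d^\sigma G\le\big(\beta(A+D)\big)^{\sigma+1}.
$$

Applied to $u(y,\lambda z)$, this gives $d^\sigma G\le\lambda^{-\sigma}\big(\beta(A+\lambda^2D)\big)^{\sigma+1}$. Put $a=\frac{\sigma}{\sigma+2}A$ and choose $\lambda^2=a/D$. Since $\beta(A+a)=a$,

$$
d^\sigma G\le a^{\frac{\sigma+2}2}D^{\frac\sigma2}=\Big(a^{\frac{\sigma+2}{2\sigma}}D^{\frac{\sigma-2}{2\sigma}}\Big)^\sigma D\le L^\sigma D .
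$$

The last step is the weighted arithmetic–geometric mean inequality. ∎

Suppose $S<d$. If $P\ge0$, then $L\le S$. If $P<0$, then $G>D$, and (3.1) forces $L>d$. Along a solution, $S$ is constant and $L$ is continuous, so $L$ cannot cross the gap between $S$ and $d$. Hence $\mathcal K^+$ and $\mathcal K^-$ are invariant, and

$$
L\le S\quad\text{on }\mathcal K^+,\qquad P=2\sigma(S-L)\le-2\sigma(d-S)\quad\text{on }\mathcal K^-. \tag{3.2}
$$

On $\mathcal K^+$, (3.1) and $\sigma\ge2$ give

$$
2S\ge A+\big(1-(S/d)^\sigma\big)D .
$$

So solutions in $\mathcal K^+$ are bounded in $B$, and they are global by Lemma 4. This proves the first assertion of Theorem 1, including the case $\sigma=2$.

## 4. The monotonicity formula

In Sections 4 and 5 we assume $2<\sigma<4$. Then $L(u)\le d$ implies $\|u\|_B\lesssim1$.

For $R\ge1$ let $w(z)=\operatorname{sech}(z/R)$. This is a Schwartz function with

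$$
0<w\le w(0)=1,\qquad \int w=\pi R,\qquad |w'|\le w/R,\qquad w(z+s)\le e^{|s|/R}w(z). \tag{4.1}
$$

Using convolution in $z$, define

$$
m=w*\rho,\qquad n=w*j,\qquad \mu=\sup_z m .
$$

**Lemma 6.** *Let $0<\varepsilon\le1$, and let $u\in B$ satisfy $L(u)\le e^{-5\varepsilon}d$. Then for every $\xi\in\mathbb R$, at every point of $\mathbb R$,*

$$
w*g\le w*|u_z-i\xi u|_0^2+C(\varepsilon^3R)^{-\sigma}\mu^2\;w*|u|_1^2 . \tag{4.2}
$$

*Proof.* Fix $s\in\mathbb R$. Let $I_s\subset J_s$ be the intervals centred at $s$ with radii $\varepsilon R$ and $(1+\varepsilon)\varepsilon R$. Let $\chi$ equal $1$ on $I_s$, vanish outside $J_s$, and be linear in between. Then $|\chi'|\le(\varepsilon^2R)^{-1}$.

Let $\nu=\min_\xi\|\chi(u_z-i\xi u)\|$, attained at $\xi_s$, and put $v=e^{-i\xi_sz}\chi u$. Then

$$
\int_{I_s}g\le G(v),\qquad A(v)\le A(u),\qquad \nu^2\le D(u),\qquad \|v_z\|\le\nu+\|\chi'u\| .
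$$

*Case 1: $\|\chi'u\|\le\varepsilon\nu$.* Here $D(v)\le e^{2\varepsilon}\nu^2$, so $L(v)\le e^{2\varepsilon}L(u)\le e^{-3\varepsilon}d$. The sharp inequality (3.1) gives

$$
G(v)\le e^{(2-3\sigma)\varepsilon}\nu^2\le e^{-4\varepsilon}\int_{J_s}|u_z-i\xi u|_0^2\qquad\text{for every }\xi .
$$

*Case 2: $\|\chi'u\|>\varepsilon\nu$.* Here $\|v_z\|\le2\varepsilon^{-1}\|\chi'u\|\le2(\varepsilon^3R)^{-1}\big(\int_{J_s}\rho\big)^{1/2}$. Inequality (2.4) gives

$$
G(v)\lesssim(\varepsilon^3R)^{-\sigma}\Big(\int_{J_s}\rho\Big)^2\Big(\int_{J_s}|u|_1^2\Big)^{\sigma-1}\lesssim(\varepsilon^3R)^{-\sigma}\mu^2\int_{J_s}|u|_1^2 .
$$

The last step uses $\int_{J_s}\rho\le e^2m(s)$ and $A(u)\le2d$.

In both cases, with $C$ independent of $s$ and $\xi$,

$$
\int_{I_s}g\le e^{-4\varepsilon}\int_{J_s}k,\qquad\text{where } k=|u_z-i\xi u|_0^2+C(\varepsilon^3R)^{-\sigma}\mu^2|u|_1^2 .
$$

Multiply by $w(z-s)/(2\varepsilon R)$ and integrate in $s$. By Fubini's theorem and (4.1), the left side becomes at least $e^{-\varepsilon}(w*g)(z)$. The right side becomes at most

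$$
e^{-4\varepsilon}(1+\varepsilon)e^{2\varepsilon}(w*k)(z)\le e^{-\varepsilon}(w*k)(z).
$$

This is (4.2). ∎

**Proposition 7.** *Let $u$ be the solution with data $u_0\in\mathcal K^+$. Put*

$$
\varepsilon=\tfrac15\big(1-S(u_0)/d\big),\qquad R=C_0\,\varepsilon^{-3\sigma/(\sigma-2)},\qquad M(t)=\int_{\mathbb R}n(t,z)\int_{-\infty}^zm(t,s)\,ds\,dz .
$$

*If $C_0=C_0(\sigma)\ge1$ is large enough, then*

$$
M'(t)\gtrsim R^{-1}\mu(t)^3\quad\text{for all }t,\qquad\text{and}\qquad\int_{\mathbb R}b_0(u(t))^{12}\,dt\lesssim R^3 . \tag{4.3}
$$

*Proof.* We may assume $u_0\ne0$, so that $m>0$ everywhere. Convolving (2.7) with $w$ gives

$$
m_t=-2n_z,\qquad n_t=\partial_z\big(\tfrac12m_{zz}-2\,w*(|u_z|_0^2-g)\big).
$$

These convolutions and all their $z$-derivatives are continuous in $t$ with values in $L^1\cap L^\infty$. So $M$ is $C^1$, and integration by parts gives

$$
M'=\frac12\int m_z^2\,dz+2\int\Big(m\cdot\big[w*(|u_z|_0^2-g)\big]-n^2\Big)\,dz . \tag{4.4}
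$$

We bound both integrals from below by multiples of $\mu^3$.

For the first, $\mu^{3/2}\le\frac32\int m^{1/2}|m_z|$ and $\int m=\pi R\|u\|^2\lesssim R$. By the Cauchy–Schwarz inequality,

$$
\int m_z^2\gtrsim R^{-1}\mu^3 .
$$

For the second, (3.2) gives $L(u(t))\le(1-5\varepsilon)d\le e^{-5\varepsilon}d$, so Lemma 6 applies. For each constant $\xi$,

$$
w*|u_z-i\xi u|_0^2=w*|u_z|_0^2-2\xi n+\xi^2m .
$$

At a given point $z$, use (4.2) with $\xi=n(z)/m(z)$ and multiply by $m(z)\le\mu$. This gives

$$
m\cdot\big[w*(|u_z|_0^2-g)\big]-n^2\ge-C(\varepsilon^3R)^{-\sigma}\mu^3\;w*|u|_1^2 .
$$

Since $\int w*|u|_1^2\lesssim R$, we conclude that

$$
M'\ge\big(c-C\varepsilon^{-3\sigma}R^{2-\sigma}\big)R^{-1}\mu^3=\big(c-CC_0^{2-\sigma}\big)R^{-1}\mu^3 ,
$$

where $c,C>0$ depend only on $\sigma$. Because $\sigma>2$, a large $C_0$ gives the first claim.

Now $|M|\le\|m\|_{L^1}\|n\|_{L^1}\lesssim R^2$ at all times, so $\int_{\mathbb R}\mu^3\,dt\lesssim R^3$. Finally, by (4.1) and $m\le\|u\|^2\lesssim1$,

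$$
\rho(z)\le\int\big|\partial_s\big(w(z-s)\rho(s)\big)\big|\,ds\le m(z)+2m(z)^{1/2}\|u_z\|\lesssim\mu^{1/2}.
$$

Thus $b_0^{12}\lesssim\mu^3$, which proves the second claim. ∎

## 5. Scattering

Let $u_0\in\mathcal K^+$ and write $b_s=b_s(u(t))$. By interpolation, the bound $H\ge2$, and (2.5), respectively,

$$
b_{1/2}^2\le b_0b_1,\qquad b_{1/2}\le b_1,\qquad b_{1/2}\lesssim1 .
$$

Let $\alpha=\min\{(4-\sigma)/16,\ (\sigma-2)/4\}>0$. Split the exponent $\sigma$ into three nonnegative parts,

$$
\sigma=24\alpha+(4-\sigma-16\alpha)+(2\sigma-4-8\alpha),
$$

and apply the three bounds to the corresponding factors of $b_{1/2}^\sigma$. With (2.6), this gives

$$
\|F(u)\|_B\lesssim b_{1/2}^\sigma b_1^\sigma\lesssim(b_0^{12})^\alpha(b_1^4)^{1-\alpha}. \tag{5.1}
$$

By (2.8) and Hölder's inequality, on every compact interval $I$,

$$
\|b_1\|_{L^4(I)}\le C+C\Big(\int_Ib_0^{12}\Big)^\alpha\|b_1\|_{L^4(I)}^{4-4\alpha}.
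$$

By continuity in the endpoints of $I$, there is $c_0=c_0(\sigma)>0$ such that $\int_Ib_0^{12}\le c_0$ implies $\|b_1\|_{L^4(I)}\le2C$. Monotone convergence extends this implication to unbounded intervals.

By (4.3), $\mathbb R$ is a union of $O(R^3)$ such intervals. Hence $\int_{\mathbb R}b_1^4\lesssim R^3$, and (5.1) gives $\int_{\mathbb R}\|F(u)\|_B\,dt\lesssim R^3$. This proves Theorem 2.

In particular, the integrals in

$$
u^\pm=u_0+i\int_0^{\pm\infty}e^{-it\partial_z^2}F(u(t))\,dt
$$

converge absolutely in $B$. Since $e^{it\partial_z^2}$ is unitary on $B$, Duhamel's formula gives $\|u(t)-e^{it\partial_z^2}u^\pm\|_B\to0$ as $t\to\pm\infty$. This proves part 1 of Theorem 1. ∎

**Remark.** The defocusing result [1, Corollary 1.5] follows too. Changing the sign of $F$ changes the sign of $G$ in $S$ and of $g$ in (2.7) and (4.4). Every solution is then bounded in $B$. Since $n^2\le m\cdot(w*|u_z|_0^2)$, we have $M'\ge\frac12\int m_z^2$ with $R=1$. The rest of the argument is unchanged, with constants depending on the data.

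## 6. Blow-up

We return to $2\le\sigma<4$. We use Glassey's convexity argument [18], localized as in Du–Wu–Zhang [19]. With a weight that is nondecreasing in $|z|$, the localized variance controls its own error term, and one argument gives both blow-up statements.

Let $u_0\in\mathcal K^-$. By (3.2), $P(u(t))\le-\delta$, where $\delta=2\sigma(d-S(u_0))>0$.

Choose an even $\eta\in C_c^\infty(\mathbb R)$ that is nonincreasing in $|z|$ and equals $1$ on $[-2,2]$. Put $\psi(z)=\int_0^z2s\,\eta(s)\,ds$. Then $\psi$ is constant for large $|z|$, equals $z^2$ on $[-2,2]$, and is at least $1$ for $|z|\ge1$. Moreover,

$$
\eta z^2\le\psi\le z^2,\qquad(\psi')^2\le4\psi,\qquad\psi''\le2 .
$$

For $R\ge1$ let $W(t)=\int R^2\psi(z/R)\rho(t,z)\,dz$. By (2.7), $W$ is $C^2$ and $W'=2\int R\psi'(z/R)\,j\,dz$. Hence $|W'|\le4(WD)^{1/2}$. Also

$$
\begin{aligned}
W''&=4\int\psi''(z/R)\big(|u_z|_0^2-g\big)-R^{-2}\int\psi^{(4)}(z/R)\rho\\
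&\le4P+C\int_{|z|\ge2R}g+CR^{-2}\|u\|^2 .
\end{aligned}
$$

Suppose that $\|u(t)\|_B\le\Lambda$ on $[0,T)$, where $0<T\le T_+$. Let $\zeta(z)$ vanish for $|z|\le R$, equal $1$ for $|z|\ge2R$, and be linear in between. Then $\|\zeta u\|^2\le W/R^2$ and $\|\zeta u\|_B\lesssim\Lambda$. By (2.4),

$$
\int_{|z|\ge2R}g\le G(\zeta u)\le C_\Lambda(W/R^2)^{(4-\sigma)/2}.
$$

So there is $\gamma>0$, independent of $R$, such that for all large $R$ we have $W''\le-2\delta$ at every time in $[0,T)$ at which $W\le\gamma R^2$.

Write $D_0=D(u_0)$. As long as $W\le\gamma R^2$ on $[0,t]$,

$$
0\le W(t)\le W(0)+4\big(W(0)D_0\big)^{1/2}t-\delta t^2\le(1+4D_0/\delta)\,W(0). \tag{6.1}
$$

By dominated convergence, $W(0)/R^2\to0$ as $R\to\infty$. Fix $R$ so large that the last expression in (6.1) is less than $\gamma R^2$. By continuity, (6.1) then holds on all of $[0,T)$. The quadratic in (6.1) must remain nonnegative there, so

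$$
T\le C(\delta,D_0)\,W(0)^{1/2}<\infty . \tag{6.2}
$$

We can now finish the proof, using that $A$ is conserved.

- If $T_+<\infty$, Lemma 4 gives $\|u_z(t)\|\to\infty$ as $t\to T_+$.
- If $T_+=\infty$, then (6.2) shows that $\|u_z(t)\|$ is unbounded on $[0,\infty)$. Since it is continuous, it tends to infinity along some sequence $t_k\to\infty$.
- If $zu_0\in L^2$, then $W(0)\le\|zu_0\|^2$ for every $R$. Applying (6.2) to each $T<T_+$ gives $T_+\le C(\delta,D_0)\|zu_0\|<\infty$.

The same argument applied to $W(-t)$ handles negative times. This completes the proof of Theorem 1. ∎

## References

[1] J. Kawakami, *Scattering and blow up for nonlinear Schrödinger equation with the averaged nonlinearity*, arXiv:2310.18731.

[2] J. Kawakami, *Averaging of strong magnetic nonlinear Schrödinger equations in the energy space*, J. Differential Equations 377 (2023), 622–662.

[3] C. E. Kenig and F. Merle, *Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schrödinger equation in the radial case*, Invent. Math. 166 (2006), 645–675.

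[4] A. H. Ardila and R. Carles, *Global dynamics below the ground states for NLS under partial harmonic confinement*, Commun. Math. Sci. 19 (2021), 993–1032.

[5] B. Dodson and J. Murphy, *A new proof of scattering below the ground state for the non-radial focusing NLS*, Math. Res. Lett. 25 (2018), 1805–1825.

[6] Y. Luo, *Sharp scattering for focusing intercritical NLS on high-dimensional waveguide manifolds*, arXiv:2212.10908.

[7] T. Liu, Z. Ma, Y. Song and J. Zheng, *Dynamics of focusing nonlinear Schrödinger equation with partial harmonic confinement in higher dimensions*, arXiv:2603.26372.

[8] A. K. Arora, B. Dodson and J. Murphy, *Scattering below the ground state for the 2d radial nonlinear Schrödinger equation*, arXiv:1906.00515.

[9] J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, *Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$*, Comm. Pure Appl. Math. 57 (2004), 987–1014.

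[10] F. Planchon and L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009), 261–290.

[11] J. Colliander, M. Grillakis and N. Tzirakis, *Tensor products and correlation estimates with applications to nonlinear Schrödinger equations*, Comm. Pure Appl. Math. 62 (2009), 920–968.

[12] B. Dodson, *Global well-posedness and scattering for the mass critical nonlinear Schrödinger equation with mass below the mass of the ground state*, Adv. Math. 285 (2015), 1589–1618.

[13] Q. Su and Z. Zhao, *Scattering below the ground state for the three-dimensional focusing energy-critical NLS*, arXiv:2609.30228.

[14] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

[15] T. Tao, *A pseudoconformal compactification of the nonlinear Schrödinger equation and applications*, New York J. Math. 15 (2009), 265–282.

[16] T. Ozawa, *Remarks on proofs of conservation laws for nonlinear Schrödinger equations*, Calc. Var. Partial Differential Equations 25 (2006), 403–408.

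[17] M. I. Weinstein, *Nonlinear Schrödinger equations and sharp interpolation estimates*, Comm. Math. Phys. 87 (1983), 567–576.

[18] R. T. Glassey, *On the blowing up of solutions to the Cauchy problem for nonlinear Schrödinger equations*, J. Math. Phys. 18 (1977), 1794–1797.

[19] D. Du, Y. Wu and K. Zhang, *On blow-up criterion for the nonlinear Schrödinger equation*, Discrete Contin. Dyn. Syst. 36 (2016), 3639–3650.
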